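\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Shadow limit at fixed diffusion and pattern selection\\ by the Turing instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shadow systems are derived by sending a diffusion coefficient to infinity, and the known long-time error estimates rest on stability conditions. We show that a Turing instability produces a shadow limit by itself, at any fixed diffusion. We consider reaction-diffusion systems with an invariant rectangle in which one component diffuses at a fixed rate and the others slowly or not at all. An unstable constant state is perturbed by noise of amplitude $\delta$. As $\delta\to0$, the solution follows a single orbit of the shadow system through the whole nonlinear stage of the instability. This orbit depends only on the kinetics, and not on the domain, the dimension, the diffusion coefficients or the law of the noise. For reaction-diffusion-ODE systems the approximation is uniform up to $T=\infty$ if the end state of the orbit is stable. We verify this for activator-inhibitor kinetics with a sigmoidal nullcline and a fast inhibitor, and so determine the selected pattern. It is an excursion set of an explicit Gaussian field, its length scale is of order $(D/|\log\delta|)^{1/2}$, and its volume fraction is a constant of the kinetics. The FitzHugh--Nagumo system and the Gierer--Meinhardt system with saturation serve as examples.
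\end{abstract}

\section{Introduction}

When one component of a reaction-diffusion system diffuses very fast, it may be replaced by its spatial mean. The reduced model is called the \emph{shadow system}. It goes back to \cite{Keener,Nishiura,HS} and is a standard tool for studying patterns that arise from Turing's diffusion-driven instability \cite{Turing}. It is also used for reaction-diffusion-ODE systems, in which some components do not diffuse \cite{MM,spike,KMM}. In these systems the instability can favor arbitrarily short waves \cite{Klika,Marcon}, it destabilizes the regular stationary patterns \cite{MKS,CMKS1}, and continua of stable discontinuous patterns may exist \cite{Weinberger,HMT,CMKS2}. These results leave open which pattern grows out of a small perturbation of the constant state.

In this paper we answer that question. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and consider
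\begin{equation}\label{full}
\partial_t u-d\Delta u=f(u,v),\qquad \partial_t v-D\Delta v=g(u,v)\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
where $u\in\R^m$, $v\in\R$, $d\ge0$ and $D>0$. Diffusing components satisfy zero flux boundary conditions. For $d=0$ and $D\to\infty$ one obtains the shadow system
\begin{equation}\label{shadow}
\partial_t u=f(u,v),\qquad v'=\av{g(u,v)},
\end{equation}
where $\av{\cdot}$ is the mean value over $\Omega$. System \eqref{shadow} makes sense over any probability space, whose points we call \emph{cells}.

The limit $D\to\infty$ was justified on bounded time intervals in \cite{MM,spike}. Kowall, Marciniak-Czochra and Mikeli\'c \cite{KMM} reached intervals whose length is a power of $D$, and also $T=\infty$, under uniform, respectively exponential, stability of the linearization along the shadow solution. Such conditions exclude the formation of jumps from continuous data, see Remark~\ref{rem:unstable}. On the other hand, the descriptions of emerging Turing patterns by Sander and Wanner \cite{SW} and by Guo and Hwang \cite{GH} concern the stage in which the solution is close to that of the linearized system. This stage does not decide the outcome \cite{Krause}.

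We show that the nonlinear stage is governed by \eqref{shadow} even though $D$ is fixed and arbitrary. While a perturbation of size $\delta$ grows, the linearized system filters it to a length scale $\ell_\delta\to0$. On this scale $v$ diffuses infinitely fast, and $u$ does not diffuse at all if $d$ is small. The values of the filtered noise become normally distributed. The solution therefore follows one distinguished orbit of \eqref{shadow}, whose cells are labeled by a standard normal variable. For a classical family of activator-inhibitor kinetics we find the end state of this orbit. For $d=0$ this describes the solution for all times, including its final pattern.

That the escape from an unstable state is a nonlinear function of an amplified Gaussian field is an old idea in physics \cite{Suzuki}. It was proved for Glauber dynamics with Kac potentials \cite{DOPT}, and for the Allen--Cahn equation by Hairer, L\^e and Rosati \cite{HLR}. In those problems the longest waves grow fastest, and the nonlinear stage is a scalar ODE at each point. Here the limit is a self-consistent mean-field problem, and the feedback through $v$ selects the volume fractions. Regulation of proportions by a global feedback was observed in \cite{MS}. To pass beyond small amplitudes we use Grenier's method of high-order approximate solutions \cite{Grenier}.

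Section~\ref{sec:main} states the assumptions and results. Section~\ref{sec:prelim} constructs the distinguished orbit and treats the linear stage. The error estimates are proved in Section~\ref{sec:conv}. In Section~\ref{sec:stab} we verify the stability condition for sigmoidal kinetics, and Section~\ref{sec:ex} presents two models. The Appendix collects what we need about the heat semigroup and random eigenfunction series.

\section{Main results}\label{sec:main}

We write $y=(u,v)$ and $F=(f,g)$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Let $S(t)$ be the Neumann heat semigroup. Let $0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of $-\Delta$, with real orthonormal eigenfunctions $w_j$.

\subsection*{Main assumptions and approach}

\begin{assumption}[Nonlinearity]\label{A1}
$F$ is of class $C^2$ near a compact rectangle $\cR\subset\R^{m+1}$ and does not point outward on $\partial\cR$. It has a zero in the interior of $\cR$, which we move to the origin.
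\end{assumption}

Put $J=F'(0)$, $A=f_u(0)$ and $J(\mu)=J-\operatorname{diag}(0,\dots,0,\mu)$.

\begin{assumption}[Short-wave instability]\label{A2}
$A$ has an algebraically simple eigenvalue $a>0$, with right and left eigenvectors $\ee,\ee^*$ such that $\ee^*\cdot\ee=1$, and
\[
\kappa:=-(\ee^*\cdot f_v(0))\,(g_u(0)\ee)>0 .
\]
The other eigenvalues of $A$, and all eigenvalues of $J(\mu)$ for $\mu\ge0$, have real part less than $a$.
\end{assumption}

For $m=1$ we take $\ee=\ee^*=1$. Then Assumption~\ref{A2} holds for \emph{every} Turing instability with $d<D$. Indeed, such an instability requires $\operatorname{tr}J<0<\det J$ and $a=f_u(0)>0$. Hence $g_v(0)<0$ and $\kappa>0$, and $J(\mu)-aI$ has negative trace and determinant $\kappa$.

\begin{assumption}[Noise and slow diffusion]\label{A3}
The initial value is
\[
y_\delta(\cdot,0)=\delta\phi,\qquad \phi=\sum_{j\ge0}q_j\xi_jw_j .
\]
The real numbers $q_j$ satisfy $q_j\lambda_j^{s/2}\to1$ for some $s>n/2$. The vectors $\xi_j\in\R^{m+1}$ are independent, identically distributed and centered, all their moments are finite, and $\xi_j^*:=(\ee^*,0)\cdot\xi_j$ has variance one. The coefficient $D>0$ is fixed, and $d=d_\delta\ge0$ satisfies
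\begin{equation}\label{beta}
\frac{\kappa\, d_\delta|\log\delta|^2}{a^2D}\longrightarrow\beta\in[0,\infty)\qquad\text{as }\delta\to0 .
\end{equation}
\end{assumption}

The field $\phi$ does not depend on $\delta$, need not be Gaussian, and has any prescribed finite smoothness in $\Omega$ if $s$ is large. No small scale is put into the data. Condition \eqref{beta} allows $d=0$. It also allows classical Turing systems with small $d>0$ and $\delta$ equal to any positive power of $d$.

The role of the shadow solution is played by the following orbit. Let $\gamma$ be the standard Gaussian measure on $\R$ and $\av{\cdot}_\gamma$ the corresponding mean.

\begin{proposition}\label{prop:orbit}
Under Assumptions \ref{A1}--\ref{A2} there is exactly one continuous solution $Y(z,\tau)=(U(z,\tau),V(\tau))\in\cR$ of
\[
\partial_\tau U=f(U,V),\qquad V'=\av{g(U,V)}_\gamma,\qquad (z,\tau)\in\R\times\R,
\]
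such that, for some constants $C,M$,
\begin{equation}\label{ancient}
|U(z,\tau)-ze^{a\tau}\ee|+|V(\tau)|\le C(1+|z|)^Me^{2a\tau}\qquad\text{for }\tau\le0 .
\end{equation}
If $m=1$, then $U(\cdot,\tau)$ is strictly increasing.
\end{proposition}

We call $Y$ the \emph{Gaussian orbit}. It depends only on the kinetics. The domain, the diffusion coefficients and the noise enter through the following quantities. Put
\[
\chi(r)=r^{-s/2}e^{-1/r-\beta r},\quad \chi(0)=0,\qquad c_*^2=(2\pi)^{-n}\int_{\R^n}\chi(|k|^2)^2\dd k,
\]
and define a length $\ell_\delta$, a time $T_\delta$ and a random field $\zeta_\delta$ by
\begin{equation}\label{scales}
\ell_\delta^2=\frac{aD}{\kappa|\log\delta|},\qquad
c_*\delta\,\ell_\delta^{\,s-n/2}e^{aT_\delta}=1,\qquad
\zeta_\delta=\frac{\ell_\delta^{n/2}}{c_*}\sum_j\chi(\ell_\delta^2\lambda_j)\,\xi_j^*\,w_j .
\end{equation}
Thus $T_\delta\sim|\log\delta|/a$. Let $\mathcal G$ be the centered stationary Gaussian field on $\R^n$ with
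\[
\E\,\mathcal G(h)\mathcal G(0)=c_*^{-2}(2\pi)^{-n}\int_{\R^n}\chi(|k|^2)^2e^{ik\cdot h}\dd k .
\]
It has variance one. We estimate the error
\[
\mathcal E_{\delta,p}(t)=\big\|u_\delta(\cdot,t)-U(\zeta_\delta(\cdot),t-T_\delta)\big\|_p+\big\|v_\delta(\cdot,t)-V(t-T_\delta)\big\|_\infty .
\]

\subsection*{The nonlinear stage of the instability}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{A1}--\ref{A3} hold. Then for all $T>0$ and $1\le p<\infty$,
\begin{equation}\label{mainest}
\sup_{0\le t\le T_\delta+T}\mathcal E_{\delta,p}(t)\longrightarrow0\qquad\text{in probability as }\delta\to0 .
\end{equation}
For every $x\in\Omega$, the finite-dimensional distributions of $h\mapsto\zeta_\delta(x+\ell_\delta h)$ converge to those of $\mathcal G$.
\end{theorem}

Since $T$ is arbitrary, the theorem covers deviations of order one from the constant state. It needs neither a variational structure nor closeness to a bifurcation point. The component $v_\delta$ becomes deterministic and constant in space. Near a typical point, and on the scale $\ell_\delta$, the component $u_\delta(\cdot,T_\delta+\tau)$ looks like $U(\mathcal G,\tau)$.

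There is no dominant mode and no uniform spectral gap, and the limit field $\mathcal G$ is unbounded. Some cells therefore saturate while the bulk is still in the linear regime. We handle this by comparing Picard iterates of \eqref{full} and \eqref{shadow} in norms that include the expectation.

\subsection*{The infinite time interval}

We say that a solution of \eqref{shadow} over a probability space \emph{settles} if the following holds as $t\to\infty$. The component $v$ tends to some $v^*$. The component $u$ converges almost everywhere to a function with finitely many values $u_i$, taken with probabilities $\theta_i>0$. All eigenvalues of each $f_u(u_i,v^*)$ have negative real part. In this case $f(u_i,v^*)=0$ and $\sum_i\theta_ig(u_i,v^*)=0$, and we define
\begin{equation}\label{H}
H(\lambda)=\lambda-\sum_i\theta_i\big(g_v+g_u(\lambda-f_u)^{-1}f_v\big)(u_i,v^*),\qquad\operatorname{Re}\lambda\ge0 .
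\end{equation}
This is the characteristic function used in \cite[Section 5.1]{KMM}.

\begin{assumption}[Stable end state]\label{A4}
The Gaussian orbit settles, and $H(\lambda)+D\lambda_j\ne0$ for all $j\ge0$ and $\operatorname{Re}\lambda\ge0$.
\end{assumption}

\begin{theorem}\label{thm:global}
Let $d=0$ and let Assumptions \ref{A1}--\ref{A4} hold. Then for all $1\le p<\infty$,
\begin{equation}\label{globalest}
\sup_{t\ge0}\mathcal E_{\delta,p}(t)\longrightarrow0\qquad\text{in probability as }\delta\to0 .
\end{equation}
\end{theorem}

The same argument extends the usual shadow limit to $T=\infty$ across the formation of jumps.

\begin{theorem}\label{thm:large}
Let $d=0$, let Assumption \ref{A1} hold, and let $(u^0,v^0)$ be measurable with values in $\cR$. Suppose that the solution $(u,v)$ of \eqref{shadow} with initial value $(u^0,\av{v^0})$ settles, and that $H$ has no zero with $\operatorname{Re}\lambda\ge0$. Then the solutions $(u_D,v_D)$ of \eqref{full} with initial value $(u^0,v^0)$ satisfy, for all $1\le p<\infty$,
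\[
\lim_{D\to\infty}\ \sup_{t\ge0}\Big(\|u_D(t)-u(t)\|_p+\big\|v_D(t)-v(t)-S(Dt)(v^0-\av{v^0})\big\|_\infty\Big)=0 .
\]
\end{theorem}

\begin{remark}\label{rem:unstable}
Suppose that $m=1$, that $u^0$ is continuous, and that the limit of $u$ takes two values. Cells with arbitrarily close initial values then end up a fixed distance apart. So the linearized ODE subsystem is not uniformly stable. Perturbations supported on small sets show that the full linearization is not uniformly stable in $L^\infty$ either. Hence \cite[Theorems 2.1 and 2.2]{KMM} do not apply to such solutions.
\end{remark}

\subsection*{The selected pattern}

For the following class of kinetics, Assumption~\ref{A4} holds automatically.

\begin{assumption}[Sigmoidal kinetics with a fast inhibitor]\label{A5}
Let $m=1$. There are numbers $\underline u<\alpha_-<0<\alpha_+<\overline u$ and a $C^3$ function $\Phi$ on $I=[\underline u,\overline u]$ with $\Phi'>0$ on $(\alpha_-,\alpha_+)$, $\Phi'<0$ outside $[\alpha_-,\alpha_+]$, $\Phi''(\alpha_\pm)\neq0$, and
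\[
\underline v:=\Phi(\alpha_-)=\Phi(\overline u),\qquad \overline v:=\Phi(\alpha_+)=\Phi(\underline u).
\]
The rectangle $Q=I\times[\underline v,\overline v]$ lies in $\cR$, $F$ is $C^3$ near $Q$, and the origin is its only zero in $Q$. We have $f(u,\Phi(u))=0$, and on $Q$
\[
-K_f\le f_v<0,\qquad 0<k_g\le g_u\le K_g,\qquad g_v\le-k_v<0,
\]
with constants that satisfy
\begin{equation}\label{fast}
k_v^2>K_fK_g\max\{4,\,K_g/k_g\}.
\end{equation}
\end{assumption}

Condition \eqref{fast} holds whenever $g$ is multiplied by a large enough constant. Assumption~\ref{A5} implies Assumption~\ref{A2}, since $f_u(0)=-f_v(0)\Phi'(0)>0$, $\kappa>0$ and $g_v(0)<0$.

\begin{theorem}\label{thm:select}
Let Assumptions \ref{A1} and \ref{A5} hold. There are numbers $z^*\in\R$, $v^*\in(\underline v,\overline v)$, $u_-<\alpha_-$ and $u_+>\alpha_+$ with $\Phi(u_\pm)=v^*$, which depend only on $f$ and $g$, such that the following is true for every $\Omega$ and under Assumption \ref{A3}. Let $1\le p<\infty$ and
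\[
\hat u_\delta=u_-+(u_+-u_-)\one_{\{\zeta_\delta>z^*\}},\qquad\theta=\gamma\big((z^*,\infty)\big).
\]
\begin{enumerate}
\item[(i)] For each measurable $B\subset\Omega$, $|B\cap\{\zeta_\delta>z^*\}|\to\theta|B|$ in probability.
\item[(ii)] For each $\eta>0$ and each sufficiently large $T$, with probability tending to one,
\[
\|u_\delta(T_\delta+T)-\hat u_\delta\|_p+\|v_\delta(T_\delta+T)-v^*\|_\infty\le\eta .
\]
\item[(iii)] Let $d=0$. Then \eqref{globalest} holds. With probability tending to one, the solution converges in $L^p\times L^\infty$ as $t\to\infty$ to a stationary solution $(u_\delta^\infty,v_\delta^\infty)$, and
\[
\|u_\delta^\infty-\hat u_\delta\|_p+\|v_\delta^\infty-v^*\|_\infty\longrightarrow0\qquad\text{in probability.}
\]
\end{enumerate}
Moreover, Theorem \ref{thm:large} applies to all data that are small in $L^\infty$ and for which every level set of $u^0$ has measure zero.
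\end{theorem}

The stationary equations of \eqref{shadow} impose only the relation $\theta g(u_+,v^*)+(1-\theta)g(u_-,v^*)=0$ between $\theta$ and $v^*$, which leaves a one-parameter family. The instability selects one member of this family. The positions of the two phases are random, but their proportion is not, and it is the same for all $\Omega$, $n$, $D$ and all admissible noises.

\begin{remark}
We do not obtain rates of convergence. For $d>0$ the interfaces are expected to move after they have formed, and we make no claim about that later stage. Assumption~\ref{A1} excludes kinetics that produce unbounded spikes, such as those in \cite{spike}.
\end{remark}

\section{Well-posedness and preliminary results}\label{sec:prelim}

\subsection{Reaction-diffusion problem}

We change $F$ outside $\cR$ so that it is a $C^2$ function with compact support. Let $\Lambda$ be its Lipschitz constant. The remainder $N(y)=F(y)-Jy$ satisfies
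\begin{equation}\label{N}
|N(y)-N(y')|\le C\min\{1,|y|+|y'|\}\,|y-y'| .
\end{equation}
With $\cD=\operatorname{diag}(d,\dots,d,D)$, solutions of \eqref{full} are understood in the mild sense,
\[
y(t)=e^{t\cD\Delta}y(0)+\int_0^te^{(t-\sigma)\cD\Delta}F(y(\sigma))\dd\sigma .
\]
They are global and unique, and their $L^2$ distance grows at most by the factor $e^{\Lambda t}$. The rectangle $\cR$ is invariant for \eqref{full} and \eqref{shadow} by the usual argument \cite[Chapter 14]{Smoller}. By Lemma~\ref{lem:series}, $\phi$ is almost surely bounded. Hence $y_\delta$ takes values in $\cR$ for all small $\delta$, and the change of $F$ does not affect the results.

For random functions we write $[h]_p=(\E\|h\|_p^p)^{1/p}$. Constants do not depend on $\delta$, which is always small.

The next lemma transfers linear estimates from $L^2$ to stronger norms.

\begin{lemma}\label{lem:boot}
Let $L=\cD\Delta+B(x)$, where $D\ge D_0>0$ and $B$ is a matrix function with $|B|\le K$ and upper left $m\times m$ block $B_1$. Suppose that $e^{tL}$ on $L^2$, and $e^{t(d\Delta+B_1)}$ on every $L^q$ with $q\ge2$, have norm at most $Ke^{\omega t}$. Let $\omega'>\omega$ and $2\le p<\infty$. Let $\bar p=p$, or let $\bar p=\infty$ and $p\ge n$. Put $|h|_q=\sup_{0\le t\le t_1}e^{-\omega't}\|h(t)\|_q$. Then solutions $(R,W)$ of $\partial_t(R,W)=L(R,W)+h$ satisfy
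\[
|R|_p+|W|_{\bar p}\le C\big(\|R(0)\|_p+\|W(0)\|_{\bar p}+|h|_p\big),
\]
where $C$ depends only on $K,\omega,\omega',p,m,D_0$ and $\Omega$.
\end{lemma}

\begin{proof}
Let $Z$ be the bracket on the right. Duhamel's formula gives $|W|_2\le CZ$. Applied to the first equation alone, it gives $|R|_q\le C(Z+|W|_q)$ for $2\le q\le p$. Add $(1+|\omega'|)W$ to both sides of the second equation. If $0\le1/q-1/r\le1/n$, then $S(Dt):L^q\to L^r$ has norm at most $C(1+t^{-1/2})$ by \eqref{smooth}. Hence $|W|_r\le C(Z+|R|_q+|W|_q)$ for such $r\le\bar p$. Finitely many steps lead from the exponent $2$ to $\bar p$.
\end{proof}

\subsection{Shadow problem}

Let $\cP$ be the space of continuous functions of $z\in\R$ with polynomial growth. For $h=(h_1,h_2)\in\cP$ with values in $\R^m\times\R$, put $Ph=(h_1,\av{h_2}_\gamma)$. The shadow system over $(\R,\gamma)$ reads $\partial_\tau Y=PF(Y)$. Let $X_M\subset\cP$ be the Banach space with norm
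\[
\sup_z|h(z)|\big/\big(1+|z|^M/\av{|z|^M}_\gamma\big).
\]
The weight is at least one and has mean two. Therefore $PF$ is Lipschitz on $X_M$ with constant $3\Lambda$, \emph{independently of $M$}. For constant $V$,
\[
e^{tPJ}(U,V)=\big(e^{tA}(U-\av U_\gamma),0\big)+e^{tJ}(\av U_\gamma,V),
\]
so $e^{tPJ}$ has norm at most $C_Me^{at}$ on $PX_M$.

\begin{proof}[Proof of Proposition \ref{prop:orbit}]
For $\tau\le0$ put $Y^{-1}=0$, $Y^0=(ze^{a\tau}\ee,0)$ and
\begin{equation}\label{Yk}
Y^{k+1}(\tau)=Y^0(\tau)+\int_{-\infty}^\tau e^{(\tau-\sigma)PJ}PN(Y^k(\sigma))\dd\sigma .
\end{equation}
We write $O(e^{c\tau})$ for a function bounded by $Ce^{c\tau}$ in some $X_M$. By \eqref{N} and induction,
\[
Y^k-Y^{k-1}=O(e^{(k+1)a\tau}),\qquad N(Y^k)-N(Y^{k-1})=O(e^{(k+2)a\tau}).
\]
Since $\partial_\tau Y^0=PJY^0$, the function $Y^k+R$ solves the shadow system if
\[
R(\tau)=\int_{-\infty}^\tau P\big(F(Y^k+R)-F(Y^k)+N(Y^k)-N(Y^{k-1})\big)\dd\sigma .
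\]
Choose $k$ with $(k+2)a>3\Lambda$, and then $M$ large. The right side is a contraction for the norm $\sup_{\tau\le0}e^{-(k+2)a\tau}\|R(\tau)\|_{X_M}$. This gives a solution with \eqref{ancient}, and it extends to all $\tau\in\R$.

Let $Y$ be any solution with \eqref{ancient}. Variation of constants from time $-\infty$ shows that $Y$ is a fixed point of \eqref{Yk}. By \eqref{N} and induction,
\begin{equation}\label{YYk}
Y-Y^k=O(e^{(k+2)a\tau})\qquad\text{for every }k\ge0 .
\end{equation}
Two such solutions thus differ by $O(e^{(k+2)a\tau})$ with $(k+2)a>3\Lambda$. By Gronwall's inequality they coincide.

For very negative $\tau$, $V(\tau)$ lies in the last side of $\cR$, and each $U(z,\tau)$ tends to $0$ as $\tau\to-\infty$. Since $F$ does not point outward, $Y$ has values in $\cR$ for these times, and hence for all times. If $m=1$ and $z<z'$, then \eqref{ancient} gives $U(z,\tau)<U(z',\tau)$ for very negative $\tau$. A scalar ODE preserves this order.
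\end{proof}

\subsection{Linear stage}

Let $\Pi(u,v)=((\ee^*\cdot u)\ee,0)$.

\begin{lemma}\label{lem:modes}
There is $a_0<a$ such that, as $\mu\to\infty$ and uniformly in $t\ge0$,
\[
e^{tJ(\mu)}=e^{t(a-\kappa/\mu+O(\mu^{-2}))}\big(\Pi+O(\mu^{-1})\big)+O(e^{a_0t}).
\]
Moreover, $|e^{tJ(\mu)}|\le Ce^{at-ct/(1+\mu)}$ for some $c>0$ and all $t,\mu\ge0$.
\end{lemma}

\begin{proof}
All derivatives are taken at $0$. For large $\mu$, the implicit function theorem in the parameter $1/\mu$ gives a row $\mathsf h=g_u/\mu+O(\mu^{-2})$ and a column $\mathsf k=O(\mu^{-1})$ with
\[
g_u+(g_v-\mu)\mathsf h=\mathsf h(A+f_v\mathsf h),\qquad A\mathsf k+f_v=\mathsf k(g_u\mathsf k+g_v-\mu).
\]
The subspaces $\{v=\mathsf hu\}$ and $\{u=\mathsf kv\}$ are invariant. So a change of basis $I+O(\mu^{-1})$ turns $J(\mu)$ into the diagonal blocks $A+f_vg_u/\mu+O(\mu^{-2})$ and $-\mu+O(1)$. In the first block, the simple eigenvalue $a$ moves to $a-\kappa/\mu+O(\mu^{-2})$, and the other eigenvalues stay to the left of some $a_0<a$. This proves both claims for large $\mu$. For bounded $\mu$, the second claim follows from Assumption~\ref{A2} and compactness.
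\end{proof}

Let $L=\cD\Delta+J$. On the $j$-th mode it acts by the matrix $J_j=J((D-d)\lambda_j)-d\lambda_jI$. Lemmas~\ref{lem:modes} and~\ref{lem:boot} give
\begin{equation}\label{semigroup}
\|e^{tL}h\|_p\le C_pe^{5at/4}\|h\|_p,\qquad2\le p<\infty,
\end{equation}
uniformly for $0\le d\le D/2$. We use the shifted time $\tau=t-T_\delta$ and put $b=3a/4$, so that $2b>5a/4$.

\begin{proposition}\label{prop:linear}
The solution $y^0_\delta(\tau)=\delta e^{(\tau+T_\delta)L}\phi$ of the linearized system satisfies
\begin{align}
[y^0_\delta(\tau)]_p&\le C_pe^{b\tau}&&\text{for }-T_\delta\le\tau\le0,\ 2\le p<\infty,\label{lin1}\\
[y^0_\delta(\tau)-Y^0(\zeta_\delta,\tau)]_2&\to0&&\text{for each fixed }\tau\le0 .\label{lin2}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:modes},
\begin{equation}\label{filter}
|q_je^{-at}e^{tJ_j}|\le C(1+\lambda_j)^{-s/2}e^{-ct/(1+\lambda_j)}\le C(1+t+\lambda_j)^{-s/2}.
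\end{equation}
Lemma~\ref{lem:series}(i) with $\ell=(1+t)^{-1/2}$ gives $[y^0_\delta(\tau)]_p\le C_p\delta e^{at}(1+t)^{-(2s-n)/4}$. By \eqref{scales}, $\delta e^{aT_\delta}\le C(1+T_\delta)^{(2s-n)/4}$. Since $(1+T_\delta)/(1+t)\le1+|\tau|$, we obtain \eqref{lin1}.

Now fix $\tau$, and put $\ell=\ell_\delta$ and $r_j=\ell^2\lambda_j$. By \eqref{scales},
\[
y^0_\delta(\tau)-Y^0(\zeta_\delta,\tau)=c_*^{-1}e^{a\tau}\ell^{n/2}\sum_jB_j\xi_jw_j,\qquad B_j=\ell^{-s}q_je^{-at}e^{tJ_j}-\chi(r_j)\Pi .
\]
We have $d\to0$, $\kappa t\ell^2/D\to1$ and $dt/\ell^2\to\beta$. Hence \eqref{filter} gives $|B_j|\le C(1+r_j)^{-s/2}$, and Lemma~\ref{lem:modes} gives $B_j\to0$ uniformly for $r_j$ in compact subsets of $(0,\infty)$. Lemma~\ref{lem:series}(ii) yields \eqref{lin2}.
\end{proof}

\section{Convergence results}\label{sec:conv}

\subsection{Averaging}

On functions of $\zeta_\delta$, the diffusion semigroup acts in the limit as the projection $P$. This is the source of the shadow system.

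\begin{lemma}\label{lem:avg}
\begin{enumerate}
\item[(i)] Let $h$ be a real Borel function of polynomial growth that is continuous $\gamma$-almost everywhere, and let $w\in L^2(\Omega)$. Then $\int_\Omega h(\zeta_\delta)w\dd x\to\av h_\gamma\int_\Omega w\dd x$ in mean square.
\item[(ii)] For $h\in\cP$ with values in $\R^{m+1}$ and $t>0$, we have $[e^{t\cD\Delta}h(\zeta_\delta)-(Ph)(\zeta_\delta)]_2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:series}(i), each moment of $\zeta_\delta(x)$ is bounded uniformly in $x$ and $\delta$.

(i) We may assume $\av h_\gamma=0$. For $x\ne x'$, Lemma~\ref{lem:clt} shows that $(\zeta_\delta(x),\zeta_\delta(x'))$ converges in law to $\gamma\otimes\gamma$. So $\E\,h(\zeta_\delta(x))h(\zeta_\delta(x'))$ is bounded and tends to zero. Integrate it against $w(x)w(x')$.

(ii) For the last component $h_2$,
\[
[S(Dt)h_2(\zeta_\delta)-\av{h_2}_\gamma]_2^2=\sum_je^{-2D\lambda_jt}\,\E\big(h_2(\zeta_\delta)-\av{h_2}_\gamma,w_j\big)^2 .
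\]
Each term tends to zero by (i), and the terms with $j\ge j_0$ sum to at most $Ce^{-2D\lambda_{j_0}t}$.

Now let $h$ be one of the other components. For a suitable $M$ and every $\eta>0$ there is a Lipschitz function within $\eta(1+|z|)^M$ of $h$. So we may assume that $h$ is Lipschitz. For $d>0$ the operator $S=S(dt)$ has a symmetric Markov kernel $K$, and
\[
\|(I-S)w\|_2^2\le((I-S)w,w)=\tfrac12\iint K(x,x')\,|w(x)-w(x')|^2\dd x\dd x' .
\]
Therefore, with $r_j=\ell_\delta^2\lambda_j$,
\[
[(I-S)h(\zeta_\delta)]_2^2\le C\,\E((I-S)\zeta_\delta,\zeta_\delta)\le C\ell_\delta^n\sum_j\chi(r_j)^2\big(1-e^{-t\,r_jd/\ell_\delta^2}\big).
\]
By \eqref{beta}, $d/\ell_\delta^2\to0$. The right side tends to zero by \eqref{tails}, integrated over $\Omega$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $G:\R^{m+1}\to\R^{m+1}$ be globally Lipschitz and $h\in\cP$. Let $Z$ solve $\partial_tZ=PG(Z)$ with $Z(0)=Ph$, and let $y$ solve $\partial_ty=\cD\Delta y+G(y)$ with $y(0)=h(\zeta_\delta)$. Then $[y(t)-Z(\zeta_\delta,t)]_2\to0$ for each $t>0$.
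\end{lemma}

\begin{proof}
We have
\[
y(t)-Z(\zeta_\delta,t)=\rho_\delta(t)+\int_0^te^{(t-\sigma)\cD\Delta}\big(G(y(\sigma))-G(Z(\zeta_\delta,\sigma))\big)\dd\sigma,
\]
where, with $h_\sigma=G(Z(\cdot,\sigma))$,
\[
\rho_\delta(t)=e^{t\cD\Delta}h(\zeta_\delta)-(Ph)(\zeta_\delta)+\int_0^t\big(e^{(t-\sigma)\cD\Delta}h_\sigma(\zeta_\delta)-(Ph_\sigma)(\zeta_\delta)\big)\dd\sigma .
\]
On bounded time intervals the functions $h_\sigma$ are bounded in some $X_M$. Thus $[\rho_\delta(t)]_2$ is locally bounded in $t$, uniformly in $\delta$. It tends to zero for each $t>0$ by Lemma~\ref{lem:avg}(ii). Gronwall's inequality and dominated convergence finish the proof.
\end{proof}

\subsection{Error estimates in the nonlinear stage}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last assertion is contained in Lemma~\ref{lem:clt}. To prove \eqref{mainest}, we regard $y_\delta$ as a function of $\tau\ge-T_\delta$.

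\emph{Step 1: high-order approximation.} Put $y^{-1}_\delta=0$ and
\begin{equation}\label{yk}
y_\delta^{k+1}(\tau)=y^0_\delta(\tau)+\int_{-T_\delta}^\tau e^{(\tau-\sigma)L}N(y^k_\delta(\sigma))\dd\sigma .
\end{equation}
By \eqref{N} and H\"older's inequality, $[N(y)-N(y')]_p\le C([y]_{2p}+[y']_{2p})[y-y']_{2p}$. Starting from \eqref{lin1} and using \eqref{semigroup}, we obtain by induction on $k$, for all $p\in[2,\infty)$ and $\tau\le0$,
\[
[y^k_\delta-y_\delta^{k-1}]_p\le C_{k,p}e^{(k+1)b\tau},\qquad[N(y^k_\delta)-N(y_\delta^{k-1})]_p\le C_{k,p}e^{(k+2)b\tau}.
\]
The function $y_\delta^k$ has the same initial value as $y_\delta$, and it solves \eqref{full} up to the residual $N(y_\delta^{k-1})-N(y_\delta^k)$. If $(k+2)b>\Lambda$, Gronwall's inequality gives
\begin{equation}\label{grenier}
[y_\delta(\tau)-y^k_\delta(\tau)]_2\le C_k\int_{-T_\delta}^\tau e^{\Lambda(\tau-\sigma)}e^{(k+2)b\sigma}\dd\sigma\le C_k'e^{(k+2)b\tau}.
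\end{equation}
In particular, $[y_\delta(\tau)]_2\le Ce^{b\tau}$ for $\tau\le0$.

\emph{Step 2: convergence of the iterates.} We claim that
\begin{equation}\label{iter}
[y^k_\delta(\tau)-Y^k(\zeta_\delta,\tau)]_2\to0\qquad\text{for all fixed }k\ge0,\ \tau\le0 .
\end{equation}
For $k=0$ this is \eqref{lin2}. Assume it for $k$, and fix $\sigma<\tau$. As $N$ is globally Lipschitz, $[N(y_\delta^k(\sigma))-N(Y^k(\zeta_\delta,\sigma))]_2\to0$. Lemma~\ref{lem:finite} with $G(y)=Jy$ and $h=N(Y^k(\cdot,\sigma))$ then shows that
\[
\Big[e^{(\tau-\sigma)L}N(y_\delta^k(\sigma))-\big(e^{(\tau-\sigma)PJ}PN(Y^k(\sigma))\big)(\zeta_\delta)\Big]_2\to0 .
\]
Both terms are bounded in $[\cdot]_2$ by $Ce^{5a(\tau-\sigma)/4}e^{2b\sigma}$, which is integrable over $\sigma<\tau$. Dominated convergence in \eqref{yk} and \eqref{Yk} proves \eqref{iter} for $k+1$.

\emph{Step 3: convergence at fixed times.} Fix $k$ with $(k+2)b>\Lambda$, a time $\tau\in\R$, and $\tau_0<\min\{\tau,0\}$. By \eqref{grenier}, \eqref{iter} and \eqref{YYk},
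\[
\limsup_{\delta\to0}\,[y_\delta(\tau_0)-Y(\zeta_\delta,\tau_0)]_2\le Ce^{(k+2)b\tau_0}.
\]
Compare $y_\delta$ with the solution of \eqref{full} that starts from $Y(\zeta_\delta,\tau_0)$ at time $\tau_0$. Lemma~\ref{lem:finite} with $G=F$ applies to the latter, so
\[
\limsup_{\delta\to0}\,[y_\delta(\tau)-Y(\zeta_\delta,\tau)]_2\le Ce^{\Lambda(\tau-\tau_0)}e^{(k+2)b\tau_0}.
\]
Letting $\tau_0\to-\infty$ shows that the left side is zero.

\emph{Step 4: uniformity in time.} Both solutions take values in $\cR$ with probability tending to one, so it suffices to treat $p=2$. Let $\eta>0$. Since $F$ is bounded, for $\tau\in[\sigma+\eta,\sigma+2\eta]$ we have, uniformly in $x$,
\[
y_\delta(\tau)=e^{(\tau-\sigma)\cD\Delta}y_\delta(\sigma)+O(\eta),\qquad Y(\zeta_\delta,\tau)=Y(\zeta_\delta,\sigma)+O(\eta).
\]
By \eqref{smooth}, and because $\|(I-S(t))w\|_2$ increases with $t$, the error on this interval is at most
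\[
C_\eta\|y_\delta(\sigma)-Y(\zeta_\delta,\sigma)\|_2+\|(I-S(2d\eta))U(\zeta_\delta,\sigma)\|_2+C\eta .
\]
The first two terms tend to zero in probability, by Step 3 and Lemma~\ref{lem:avg}(ii). Finitely many such intervals cover $[\tau_0,T]$. As $\eta$ is arbitrary, the supremum of the error over $[\tau_0,T]$ tends to zero in probability for every $\tau_0$.

It remains to consider $-T_\delta\le\tau\le\tau_0<0$. On $[\sigma,\sigma+1]$ we have $\|y_\delta(\tau)\|_2\le e^\Lambda\|y_\delta(\sigma)\|_2$. Summing over unit intervals and using Step 1 gives
\[
\E\sup_{\tau\le\tau_0}\|y_\delta(\tau)\|_2\le Ce^{b\tau_0}.
\]
The mild formulation over time steps of length at most $\eta$ gives
\[
\sup_{\tau\le\tau_0}\|v_\delta(\tau)\|_\infty\le\delta\|\phi\|_\infty+C_\eta\sup_{\tau\le\tau_0}\|y_\delta(\tau)\|_2+C\eta .
\]
By \eqref{ancient}, $|U(\zeta_\delta,\tau)|\le C(1+|\zeta_\delta|)^{M+1}e^{a\tau_0}$ and $|V(\tau)|\le Ce^{a\tau_0}$ for $\tau\le\tau_0$. Choosing first $\eta$ small and then $\tau_0$ very negative proves \eqref{mainest}.
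\end{proof}

\subsection{Global error estimates}

Let $d=0$, and let $u_i,\theta_i,v^*$ describe the end state of a solution of \eqref{shadow} that settles. Consider diffusion coefficients $D_k$ and measurable functions $\hat u_k$ on $\Omega$ with values in $\{u_i\}$, in one of two situations:
\begin{enumerate}
\item[(a)] $D_k=D$, $\one_{\{\hat u_k=u_i\}}\rightharpoonup\theta_i$ weakly in $L^2$, and $H(\lambda)+D\lambda_j\ne0$ for $j\ge0$ and $\operatorname{Re}\lambda\ge0$;
\item[(b)] $D_k\to\infty$, $|\{\hat u_k=u_i\}|=\theta_i|\Omega|$, and $H(\lambda)\ne0$ for $\operatorname{Re}\lambda\ge0$.
\end{enumerate}
Put $\hat y_k=(\hat u_k,v^*)$ and $L_k=\operatorname{diag}(0,\dots,0,D_k)\Delta+F'(\hat y_k)$. The patterns $\hat u_k$ may become arbitrarily fine, so we need stability estimates that are uniform in $k$.

\begin{lemma}\label{lem:unif}
There are $K,\omega>0$ such that $e^{tL_k}$ has norm at most $Ke^{-\omega t}$ on $L^2$ for all large $k$.
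\end{lemma}

\begin{proof}
$L_k$ is a nonpositive self-adjoint operator plus an operator of norm at most $\Lambda$. So its resolvent has norm at most one wherever $\operatorname{dist}(\lambda,(-\infty,0])\ge\Lambda+1$. We show that the resolvent is also uniformly bounded on bounded subsets of $\{\operatorname{Re}\lambda\ge0\}$. There $(\lambda-f_u(\hat y_k))^{-1}$ is uniformly bounded. After eliminating the first $m$ components, we have to invert
\[
-D_k\Delta+H_k(\lambda),\qquad H_k(\lambda)=\lambda-\big(g_v+g_u(\lambda-f_u)^{-1}f_v\big)(\hat y_k).
\]
This operator has compact resolvent. If the bound fails, then along a subsequence there are $\mu_k\to\lambda$ with $\operatorname{Re}\mu_k\ge0$, and $W_k$ with $\|W_k\|_2=1$, such that $(-D_k\Delta+H_k(\mu_k))W_k\to0$ in $L^2$. Testing with $W_k$ bounds $D_k\|\nabla W_k\|_2^2$. So we may assume that $W_k\to W\ne0$ strongly in $L^2$ and weakly in $H^1$.

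In case (a), the bounded functions $H_k(\mu_k)$ converge weakly to the constant $H(\lambda)$. Hence $-D\Delta W+H(\lambda)W=0$ with Neumann conditions. In case (b), $W$ is constant, and testing with $1$ gives $H(\lambda)W=0$. Both are impossible.

By a Neumann series, the uniform bound extends to $\operatorname{Re}\lambda\ge-\omega$ for some $\omega>0$. For $t\ge1$, integrate $e^{\lambda t}(\lambda-L_k)^{-1}$ over the boundary of $\{\operatorname{Re}\lambda\le-\omega,\ |\operatorname{Im}\lambda|\le\Lambda+1\}$. For $t\le1$, the norm of $e^{tL_k}$ is at most $e^\Lambda$.
\end{proof}

Some cells stay near an unstable equilibrium for arbitrarily long times. As in \cite{Weinberger,HMT}, we place them in an exceptional set of small measure. From now on $p=\max\{2,n\}$. This suffices, because all solutions take values in $\cR$.

\begin{lemma}\label{lem:trap}
There are $C,\eta_0>0$ such that the following holds for $0<\eta\le\eta_0$ and $k\ge k(\eta)$. Let $(u,v)$ solve \eqref{full} with $D=D_k$ and values in $\cR$, and let
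\[
\|u(t_0)-\hat u_k\|_p\le\eta^2,\qquad\|v(t_0)-v^*\|_\infty\le\eta .
\]
Then the set $E=\{|u(t_0)-\hat u_k|>\eta\}$ has measure at most $\eta^p$, and
\begin{equation}\label{trap}
\|u(t)-\hat u_k\|_{L^\infty(\Omega\setminus E)}+\|v(t)-v^*\|_\infty\le C\eta\qquad\text{for all }t\ge t_0 .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $|E|$ is Chebyshev's inequality. We use a stationary version of the mean value correction of \cite{KMM},
\[
\psi_k=(1-D_k\Delta)^{-1}g(\hat y_k)=\int_0^\infty e^{-t}S(D_kt)g(\hat y_k)\dd t .
\]
In case (a), $g(\hat y_k)\rightharpoonup0$ and $S(Dt):L^2\to L^\infty$ is compact. In case (b), $g(\hat y_k)$ has mean zero and \eqref{decay} applies. In both cases $\|\psi_k\|_\infty\to0$. Let $k$ be so large that $\|\psi_k\|_\infty\le\eta$.

Let $X(t_1)$ be the supremum over $[t_0,t_1]$ of the left side of \eqref{trap}. It is continuous in $t_1$, because $F$ is bounded and $S$ is a contraction on $L^\infty$. Put $R=(u-\hat u_k)\one_{\Omega\setminus E}$ and $W=v-v^*-\psi_k$. Then
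\[
\partial_tW-D_k\Delta W=g(u,v)-g(\hat y_k)+\psi_k ,
\]
and $f(\hat y_k)=0$. Taylor expansion outside $E$ and boundedness on $E$ give
\[
\partial_t(R,W)=L_k(R,W)+h,\qquad|h|\le C\big(X(t_1)^2+\eta+\one_E\big)\quad\text{on }[t_0,t_1].
\]
Lemma~\ref{lem:unif} and Lemma~\ref{lem:boot}, with $\omega'=0$ and $\bar p=\infty$, yield $\|W\|_\infty\le C(\eta+X(t_1)^2)$. Outside $E$, the stable linear ODE for $R$ then gives the same bound for $|R|$. Thus $X\le C_1(\eta+X^2)$ with some $C_1\ge2$, and $X(t_0)\le2\eta$. If $4C_1^2\eta<1$, continuity implies $X\le2C_1\eta$ for all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\mathcal Z_i$ be the set of labels $z$ with $U(z,\tau)\to u_i$. The matrix $f_u(u_i,v^*)$ is stable and $V\to v^*$. So all solutions of $u'=f(u,V)$ that lie in a small ball around $u_i$ at a given late time converge uniformly to $u_i$. Hence $\mathcal Z_i$ is open, and the convergence is locally uniform on it. Put $U_\infty=u_i$ on $\mathcal Z_i$, and $U_\infty=u_1$ on the remaining null set. The bounded functions
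\[
\Theta_T(z)=\sup_{\tau\ge T}|U(z,\tau)-U_\infty(z)|
\]
are continuous on $\bigcup_i\mathcal Z_i$ and tend to zero there as $T\to\infty$. By Lemma~\ref{lem:avg}(i),
\begin{equation}\label{Theta}
\|\Theta_T(\zeta_\delta)\|_p^p\to|\Omega|\av{\Theta_T^p}_\gamma\qquad\text{in probability.}
\end{equation}

Every sequence $\delta\to0$ has a subsequence $\delta_k$ along which the following convergences hold almost surely: \eqref{mainest} and \eqref{Theta} for all integers $T$, and $(\one_{\mathcal Z_i}(\zeta_{\delta_k}),w_j)\to\theta_i(1,w_j)$ for all $i,j$. It suffices to prove almost sure convergence in \eqref{globalest} along this subsequence.

Fix a sample point at which these convergences hold and $\phi$ is bounded. Then $\hat u_k=U_\infty(\zeta_{\delta_k})$ is in situation (a). Given $\eta\le\eta_0$, choose $T$ such that $|\Omega|\av{\Theta_T^p}_\gamma<(\eta^2/2)^p$ and $|V-v^*|<\eta/2$ on $[T,\infty)$. For large $k$, Lemma~\ref{lem:trap} applies at $t_0=T_{\delta_k}+T$. After this time, both the solution and its approximation are within $C\eta$ of $\hat y_k$ in $L^p\times L^\infty$. Before this time, the error tends to zero by \eqref{mainest}.
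\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
By \eqref{decay}, the $L^\infty$ norm of the initial layer $S(Dt)(v^0-\av{v^0})$ has time integral $O(1/D)$. Also
\[
\Big\|\int_0^tS(D(t-\sigma))\big(g(u,v)-\av{g(u,v)}\big)\dd\sigma\Big\|_\infty=O(1/D).
\]
By Gronwall's inequality, the error is $O(1/D)$ on each bounded time interval. Given $\eta\le\eta_0$, choose $t_0>0$ such that $\|u(t)-u(\infty)\|_p<\eta^2/2$ and $|v(t)-v^*|<\eta/2$ for $t\ge t_0$. For any sequence $D_k\to\infty$, Lemma~\ref{lem:trap} applies in situation (b) with $\hat u_k=u(\infty)$. It bounds the error by $C\eta$ for $t\ge t_0$ and large $k$.
\end{proof}

\section{Stability conditions}\label{sec:stab}

\subsection{Shadow systems with sigmoidal kinetics}

A Lyapunov functional alone does not force a solution of \eqref{shadow} to converge, compare \cite{PP}. We also have to show that the limit is not at a fold of the nullcline, where $f_u=0$. The division of the cells into three classes below follows the treatment of a mass-conserving nonlocal ODE in \cite{HMNW}. The functional is of the type introduced by Brayton and Moser \cite{BM}.

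\begin{proposition}\label{prop:sig}
Let Assumption \ref{A5} hold. Let $(u,v)$ solve \eqref{shadow} for $t\ge0$ over a probability space, where $u(\cdot,0)$ has values in $I$ and a law without atoms. Suppose that at $t=0$
\begin{equation}\label{cone}
\underline v<v<\overline v,\qquad-\tfrac{k_v}2(v-\underline v)<v'<\tfrac{k_v}2(\overline v-v).
\end{equation}
Then \eqref{cone} holds for all $t\ge0$. The solution settles, with $v^*\in(\underline v,\overline v)$ and exactly two values $u_-<\alpha_-$ and $u_+>\alpha_+$. Moreover, $\operatorname{Re}H(\lambda)>0$ for $\operatorname{Re}\lambda\ge0$.
\end{proposition}

\begin{proof}
On $Q$, the function $f$ has the sign of $\Phi(u)-v$ and is comparable to it.

\emph{Step 1: invariance.} As long as $v\in[\underline v,\overline v]$, all cells stay in $I$, and
\begin{equation}\label{second}
v''=\av{g_uf}+\av{g_v}v' .
\end{equation}
Suppose that \eqref{cone} first fails at time $t_1$. Put $w=v-\underline v$. Integrating the differential inequalities in \eqref{cone} gives $\underline v<v(t_1)<\overline v$. The assumptions are symmetric under $(u,v)\mapsto(-u,-v)$, so we may assume $w'=-k_vw/2$ at $t_1$. Since $f(u,\underline v)\ge0$ on $I$, we have $f\ge-K_fw$. By \eqref{second} and \eqref{fast},
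\[
(w'+\tfrac{k_v}2w)'\ge(\tfrac14k_v^2-K_fK_g)\,w>0\qquad\text{at }t_1 .
\]
This is impossible at a first zero. So \eqref{cone} persists.

In particular, $f(\alpha_-,v)<0<f(\alpha_+,v)$ at all times. A cell that enters $[\underline u,\alpha_-]$ or $[\alpha_+,\overline u]$ stays there. We call such cells \emph{lower} and \emph{upper}, and denote their masses by $\theta_-$ and $\theta_+$. The other cells, called \emph{middle}, stay in $(\alpha_-,\alpha_+)$ forever.

\emph{Step 2: dissipation.} Put
\[
\Psi(u,v)=\int_{\Phi(u)}^vg(u,r)\dd r+\int_0^ug(r,\Phi(r))\Phi'(r)\dd r .
\]
Then $\Psi_v=g$ and $\Psi_u=\int_{\Phi(u)}^vg_u(u,r)\dd r$, so $\Psi_uf\le-(k_g/K_f)f^2$. With \eqref{second},
\[
\frac{\mathrm d}{\mathrm dt}\Big(\av\Psi+\frac{(v')^2}{k_v}\Big)\le-\frac{k_g}{K_f}\av{f^2}+\frac{2K_g}{k_v}|v'|\av{f^2}^{1/2}-(v')^2 .
\]
This quadratic form is negative definite by \eqref{fast}. Hence $\av{f^2}+(v')^2$ is integrable over $(0,\infty)$. It is Lipschitz in time, so it tends to zero.

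\emph{Step 3: the middle cells have mass zero.} Almost every cell satisfies $\int_0^\infty f^2\dd t<\infty$. Suppose that the middle cells have positive mass. As there are no atoms, two of them, with trajectories $u_1<u_2$, have this property. Then
\[
\rho(t)=(\Phi(u_1)-v)^2+(\Phi(u_2)-v)^2
\]
is integrable. Put $\pi(u)=|f_v(u,\Phi(u))|$ and $\Xi(u,r)=f(u,\Phi(u)-r)/\pi(u)$. We have $\Xi_r>0$, $\Xi(u,0)=0$ and $\Xi_r(u,0)=1$. As $f\in C^3$, it follows that $|\Xi_u|\le Cr^2$. For $u\in[u_1,u_2]$, monotonicity of $\Phi$ gives
\[
\partial_u\big(f(u,v)/\pi(u)\big)=\Xi_r\Phi'+\Xi_u\ge-C(\Phi(u)-v)^2\ge-C\rho .
\]
So the distance $X=\int_{u_1}^{u_2}\dd u/\pi(u)$ satisfies $X'\ge-C\rho X$ and stays away from zero. Then $\Phi(u_2)-\Phi(u_1)$ stays away from zero too. This contradicts the integrability of $\rho$.

\emph{Step 4: convergence.} Let $\Phi_-^{-1}$ and $\Phi_+^{-1}$ be the inverses of $\Phi$ on $[\underline u,\alpha_-]$ and $[\alpha_+,\overline u]$. They are continuous and decreasing on $[\underline v,\overline v]$. By Step 2, $u-\Phi_\pm^{-1}(v)\to0$ in measure on the upper and lower cells, respectively. Since $\theta_-+\theta_+=1$ and $v'\to0$,
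\[
\Gamma(v(t))\to0,\qquad\text{where }\Gamma(v)=\sum_\pm\theta_\pm\,g(\Phi_\pm^{-1}(v),v).
\]
The function $\Gamma$ is strictly decreasing, so $v$ converges to its zero $v^*$. By the sign of $f$, each upper or lower cell converges to $u_\pm=\Phi_\pm^{-1}(v^*)$. Both masses $\theta_\pm$ are positive, because otherwise $F$ would have a second zero in $Q$.

\emph{Step 5: the limit is not at a fold.} Suppose that $v^*=\underline v$, so that $u_-=\alpha_-$ and $u_+=\overline u$. Let $\mathsf s(t)$ be the supremum of $u(\cdot,t)$ over the lower cells. By preservation of order, it solves $\mathsf s'=f(\mathsf s,v)$, and $\mathsf s\le\alpha_+$. Put $X_+=\mathsf s-\alpha_-$. Let $\mu(t)$ be the mass of those lower cells that still satisfy $u>\alpha_-$. Then $\mu(t)\to0$.

Subtract $\Gamma(\underline v)=0$ from $w'=\av g$. The upper cells satisfy $u\le u_+$, so
\[
w'+k_vw+k_g\av{(\alpha_--u)_+}\le K_g\,\mu(t)\max\{X_+,0\}.
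\]
By \eqref{cone}, $w'+k_vw>0$. Therefore $X_+>0$ at all times, and
\begin{equation}\label{small}
\av{(\alpha_--u)_+}=o(X_+)\qquad\text{as }t\to\infty .
\end{equation}
Also $X_+\to0$. Indeed, $f(\cdot,\underline v)>0$ on $(\alpha_-,\alpha_+]$, so otherwise $\mathsf s$ would cross $\alpha_+$.

At some time, a positive mass of cells lies below a value less than $\alpha_-$. Let $\mathsf r$ be the solution of $\mathsf r'=f(\mathsf r,v)$ that starts from this value, and put $X_-=\alpha_--\mathsf r>0$. Those cells remain below $\mathsf r$, so \eqref{small} gives $X_-=o(X_+)$.

Near $\alpha_-$, the function $f(u,\underline v)$ is comparable to $(u-\alpha_-)^2$. With $k_f=\min_Q|f_v|$, we get for large $t$
\[
X_+'\ge cX_+^2-K_fw,\qquad X_-'\ge k_fw-CX_-^2 .
\]
Hence $(k_fX_++K_fX_-)'\ge k_fcX_+^2-K_fCX_-^2>0$ for large $t$. But a positive increasing function cannot tend to zero. So $v^*\ne\underline v$, and by symmetry $v^*\ne\overline v$.

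\emph{Step 6: stability.} By Step 5, $f_u=-f_v\Phi'<0$ at $(u_\pm,v^*)$. For $\operatorname{Re}\lambda\ge0$,
\[
\operatorname{Re}H(\lambda)=\operatorname{Re}\lambda+\sum_\pm\theta_\pm\Big(|g_v|+|f_v|g_u\operatorname{Re}\frac1{\lambda+|f_u|}\Big)(u_\pm,v^*)>0 .\qedhere
\]
\end{proof}

\subsection{The final pattern}

\begin{proof}[Proof of Theorem \ref{thm:select}]
Small data satisfy \eqref{cone}, so the last assertion follows from Proposition~\ref{prop:sig}.

For the Gaussian orbit, $V$ and $V'$ tend to zero as $\tau\to-\infty$. So \eqref{cone} holds for all very negative $\tau$. At these times every cell lies in $I$, because it comes from $0$. The law of $U(\cdot,\tau)$ has no atoms, since $U$ is strictly increasing in $z$. Proposition~\ref{prop:sig} now shows that Assumption~\ref{A4} holds for all $\Omega$ and $D$, and that $V(\R)$ lies in a compact subset of $(\underline v,\overline v)$. By monotonicity there is $z^*\in\R$ such that $U(z,\tau)\to u_-$ for $z<z^*$ and $U(z,\tau)\to u_+$ for $z>z^*$.

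Part (i) follows from Lemma~\ref{lem:avg}(i). Part (ii) follows from \eqref{mainest} and \eqref{Theta}, which do not require $d=0$. For $d=0$, Theorem~\ref{thm:global} gives \eqref{globalest}. It remains to prove convergence as $t\to\infty$, since \eqref{globalest} then identifies the limit.

Take a subsequence and a sample point as in the proof of Theorem~\ref{thm:global}. Let $\eta$ be small and $k$ large, and write $(u,v)$ for the solution. It satisfies \eqref{trap}. By \eqref{globalest}, $v$ has values in $(\underline v,\overline v)$ at all times, so $u$ has values in $I$. Put
\[
o_v(t)=\sup_{t',t''\ge t}\|v(t')-v(t'')\|_\infty,\qquad o_u(x,t)=\sup_{t',t''\ge t}|u(x,t')-u(x,t'')| .
\]

The function $f(\cdot,v^*)$ has three zeros in $I$, all simple. Fix small intervals around them on which $|f_u|\ge c>0$ for $v$ near $v^*$. Since $|v-v^*|\le C\eta$, each cell eventually remains in one of these intervals. For $\sigma>0$, the bounded difference $r(t)=u(x,t+\sigma)-u(x,t)$ then solves $r'=\alpha(t)r+O(o_v(t))$, where either $\alpha\le-c$ or $\alpha\ge c$ throughout. Integrate forward in the first case and backward from $+\infty$ in the second. This gives
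\begin{equation}\label{osc}
o_u(x,\infty)\le C\,o_v(\infty)\qquad\text{for almost every }x .
\end{equation}

Now let $R=(u(t+\sigma)-u(t))\one_{\Omega\setminus E}$ and $W=v(t+\sigma)-v(t)$. By \eqref{trap}, for $t\ge t_1\ge t_0$,
\[
\partial_t(R,W)=L_k(R,W)+h,\qquad|h|\le C(\eta+\one_E)\big(o_u(\cdot,t_1)+o_v(t_1)\big).
\]
Apply Lemma~\ref{lem:boot} with $\omega'=-\omega/2$ to the homogeneous part and with $\omega'=0$ to the forced part, where $\omega$ is from Lemma~\ref{lem:unif}. Uniformly in $\sigma$,
\[
\|W(t)\|_\infty\le Ce^{-\omega(t-t_1)/2}+C\big\|(\eta+\one_E)(o_u(\cdot,t_1)+o_v(t_1))\big\|_p .
\]
Let $t\to\infty$ and then $t_1\to\infty$. Dominated convergence, \eqref{osc} and $|E|\le\eta^p$ give $o_v(\infty)\le C\eta\,o_v(\infty)$. For small $\eta$ this forces $o_v(\infty)=0$. So $v$ converges uniformly, and $u$ converges almost everywhere by \eqref{osc}. Passing to the limit in the mild formulation shows that the limit is stationary.
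\end{proof}

\section{Model examples}\label{sec:ex}

In both examples we keep the usual variables and do not move the constant state to the origin.

\subsection{FitzHugh--Nagumo model}

Let
\[
f=u-u^3-v,\qquad g=\frac{u-cv-c_0}{\epsilon},\qquad0<c<1,\quad|c_0|<\frac{1-2c/3}{\sqrt3},\quad0<\epsilon<\frac{c^2}4 .
\]
The rectangle $|u|\le R$, $|v|\le(R+|c_0|)/c$ is invariant for large $R$. We have $\Phi(u)=u-u^3$ and $\alpha_\pm=\pm1/\sqrt3$. The constant state solves $(1-c)u+cu^3=c_0$. It is unique, and it lies on the middle branch by the condition on $c_0$. Condition \eqref{fast} is $\epsilon<c^2/4$. So Theorem~\ref{thm:select} applies on every domain and for every $D>0$.

For $c_0=0$ the Gaussian orbit is explicit:
\[
V=0,\qquad U(z,\tau)=\frac{ze^\tau}{\sqrt{1+z^2e^{2\tau}}}.
\]
Then $\theta=1/2$, and the selected pattern is $\operatorname{sign}\zeta_\delta$, with local limit $\operatorname{sign}\mathcal G$.

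\subsection{Gierer--Meinhardt model with saturation}

For $\rho,k,\epsilon>0$, let
\[
f=\rho-u+\frac{u^2}{v(1+ku^2)},\qquad g=\frac{u^2-v}{\epsilon}.
\]
The rectangle $[\rho,R]\times[r,R^2]$ is invariant if $0<r\le\rho^2$ and $R\ge\rho+1/(kr)$. The only positive constant state is $(u_0,u_0^2)$, where $(u_0-\rho)(1+ku_0^2)=1$. For $u>\rho$, the nullcline is given by
\[
\frac1{\Phi(u)}=(u-\rho)(u^{-2}+k),\qquad\Big(\frac1\Phi\Big)'=\frac{ku^3-u+2\rho}{u^3}.
\]
Assume that $ku_0^3-u_0+2\rho<0$. This is the condition $f_u>0$ at the constant state, and it holds for small $\rho$ and $k$. The cubic then has two simple positive roots $2\rho<\alpha_-<u_0<\alpha_+$. Moreover, $\Phi(u)\to\infty$ as $u\to\rho$ and $\Phi(u)\to0$ as $u\to\infty$. So $\Phi$ has the required shape, and $Q\subset\cR$ for small $r$ and large $R$. The signs $f_v<0$, $g_u>0$ and $g_v<0$ are clear, and \eqref{fast} holds for small $\epsilon$. For such $\epsilon$, Theorem~\ref{thm:select} applies on every domain and for every $D>0$.

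\appendix
\section{Parabolic theory and random series}

On a bounded Lipschitz domain, the Neumann heat kernel is symmetric, nonnegative and of mass one. By \cite[Theorem 3.2.9]{Davies},
\begin{equation}\label{gauss}
K(t,x,x')\le C\max\{1,t^{-n/2}\}\,e^{-c|x-x'|^2/t}.
\end{equation}
Together with the spectral gap on $L^2$, this gives
\begin{align}
\|S(t)h\|_r&\le C\max\{1,t^{-\frac n2(\frac1q-\frac1r)}\}\|h\|_q&&\text{for }1\le q\le r\le\infty,\label{smooth}\\
\|S(t)h\|_\infty&\le Ce^{-\lambda_1t}\|h\|_\infty&&\text{if }\av h=0 .\label{decay}
\end{align}
It also gives $\sum_{\lambda_j\le\lambda}w_j(x)^2\le eK(1/\lambda,x,x)\le C(1+\lambda)^{n/2}$. Let $\ell,\eta\in(0,1]$, $r_j=\ell^2\lambda_j$ and $s>n/2$. Summation over dyadic ranges of $r_j$ yields, uniformly in $x$,
\begin{equation}\label{tails}
\begin{split}
\ell^n\sum_j(1+r_j)^{-s}w_j(x)^2&\le C,\\
\ell^n\sum_{r_j\notin[\eta,1/\eta]}(1+r_j)^{-s}w_j(x)^2&\le C\big((\ell^2+\eta)^{n/2}+\eta^{s-n/2}\big).
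\end{split}
\end{equation}

\begin{lemma}\label{lem:series}
Let $B_j=B_j(\ell)$ be deterministic matrices with $|B_j|\le C(1+r_j)^{-s/2}$, and let $Z_\ell=\ell^{n/2}\sum_jB_j\xi_jw_j$.
\begin{enumerate}
\item[(i)] For each $p<\infty$, $\E|Z_\ell(x)|^p$ is bounded uniformly in $x\in\Omega$ and $\ell\le1$.
\item[(ii)] If $B_j\to0$ as $\ell\to0$, uniformly for $r_j$ in compact subsets of $(0,\infty)$, then $[Z_\ell]_2\to0$.
\item[(iii)] The field $\phi$ is almost surely bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\ge2$, the inequalities of Marcinkiewicz--Zygmund and Minkowski give
\[
\E|Z_\ell(x)|^p\le C_p\Big(\ell^n\sum_j|B_j|^2w_j(x)^2\Big)^{p/2}.
\]
So (i) and (ii) follow from \eqref{tails}. Let $0<2\alpha<s-n/2$. By (i), with $\ell=1$ and $s-2\alpha$ in place of $s$, the field $(1-\Delta)^\alpha\phi$ lies almost surely in every $L^p$ with $p<\infty$. By \eqref{smooth}, the operator $(1-\Delta)^{-\alpha}=c_\alpha\int_0^\infty t^{\alpha-1}e^{-t}S(t)\dd t$ maps $L^p$ to $L^\infty$ for $p>n/(2\alpha)$.
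\end{proof}

\begin{lemma}\label{lem:clt}
For finitely many distinct points $x\in\Omega$, the fields $h\mapsto\zeta_\delta(x+\ell_\delta h)$ converge jointly, in finite-dimensional distributions, to independent copies of $\mathcal G$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_\delta$. For $x,x'\in\Omega$ and $t>0$,
\begin{equation}\label{local}
\ell^nK(\ell^2t,x+\ell h,x'+\ell h')\to\one_{\{x=x'\}}(4\pi t)^{-n/2}e^{-|h-h'|^2/(4t)} .
\end{equation}
For $x\ne x'$ this follows from \eqref{gauss}. For $x=x'$, the rescaled kernels solve the heat equation in $(t,h)$ on domains that exhaust $\R^n$. They have mass one and a uniform Gaussian bound. By interior regularity, subsequences converge locally uniformly. Every limit is a solution on $\R^n$ with these two properties, so it is the Euclidean heat kernel.

Take finitely many $x_i\in\Omega$, not necessarily distinct, $h_i\in\R^n$ and $c_i\in\R$. Put $\omega_j=\sum_ic_iw_j(x_i+\ell h_i)$. Let $\nu_\ell$ be the sum over $j$ of the point masses $\ell^n\omega_j^2$ at $r_j$. By \eqref{local}, its Laplace transform converges to that of the measure $\nu$ defined by
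\[
\int\psi\dd\nu=(2\pi)^{-n}\sum_{i,i':\,x_i=x_{i'}}c_ic_{i'}\int_{\R^n}\psi(|k|^2)\cos\big(k\cdot(h_i-h_{i'})\big)\dd k .
\]
By the continuity theorem for Laplace transforms \cite[Section XIII.1]{Feller}, $\nu_\ell\to\nu$ vaguely. By \eqref{tails}, the finite measures $\chi^2\nu_\ell$ converge weakly to $\chi^2\nu$, which has no atoms. Now
\[
\sum_ic_i\zeta_\delta(x_i+\ell h_i)=\sum_jb_j\xi_j^*,\qquad b_j=c_*^{-1}\ell^{n/2}\chi(r_j)\omega_j .
\]
We have shown that $\sum_jb_j^2\to c_*^{-2}\int\chi^2\dd\nu$ and $\max_j|b_j|\to0$. By Lindeberg's theorem, the sum converges in law to a centered normal variable with this limiting variance. This is the variance of the corresponding combination of independent copies of $\mathcal G$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BM} R. K. Brayton, J. K. Moser, A theory of nonlinear networks I, Quart. Appl. Math. 22 (1964), 1--33.
\bibitem{CMKS1} S. Cygan, A. Marciniak-Czochra, G. Karch, K. Suzuki, Instability of all regular stationary solutions to reaction-diffusion-ODE systems, arXiv:2105.05023.
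\bibitem{CMKS2} S. Cygan, G. Karch, A. Marciniak-Czochra, K. Suzuki, Stable discontinuous stationary solutions to reaction-diffusion-ODE systems, arXiv:2111.01214.
\bibitem{Davies} E. B. Davies, Heat Kernels and Spectral Theory, Cambridge University Press, 1989.
\bibitem{DOPT} A. De Masi, E. Orlandi, E. Presutti, L. Triolo, Glauber evolution with Kac potentials III. Spinodal decomposition, Nonlinearity 9 (1996), 53--114.
\bibitem{Feller} W. Feller, An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed., Wiley, 1971.
\bibitem{Grenier} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000), 1067--1091.
\bibitem{GH} Y. Guo, H. J. Hwang, Pattern formation (II): The Turing instability, Proc. Amer. Math. Soc. 135 (2007), 2855--2866.
\bibitem{HLR} M. Hairer, K. L\^e, T. Rosati, The Allen--Cahn equation with generic initial datum, Probab. Theory Related Fields 186 (2023), 957--998.
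\bibitem{HS} J. K. Hale, K. Sakamoto, Shadow systems and attractors in reaction-diffusion equations, Appl. Anal. 32 (1989), 287--303.
\bibitem{HMT} S. H\"arting, A. Marciniak-Czochra, I. Takagi, Stable patterns with jump discontinuity in systems with Turing instability and hysteresis, Discrete Contin. Dyn. Syst. 37 (2017), 757--800.
\bibitem{HMNW} D. Hilhorst, H. Matano, T. N. Nguyen, H. Weber, On the large time behavior of the solutions of a nonlocal ordinary differential equation with mass conservation, J. Dynam. Differential Equations 28 (2016), 707--731.
\bibitem{Keener} J. P. Keener, Activators and inhibitors in pattern formation, Stud. Appl. Math. 59 (1978), 1--23.
\bibitem{Klika} V. Klika, R. E. Baker, D. Headon, E. A. Gaffney, The influence of receptor-mediated interactions on reaction-diffusion mechanisms of cellular self-organisation, Bull. Math. Biol. 74 (2012), 935--957.
\bibitem{KMM} C. Kowall, A. Marciniak-Czochra, A. Mikeli\'c, Long-time shadow limit for reaction-diffusion-ODE systems, arXiv:2110.06745.
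\bibitem{Krause} A. L. Krause, E. A. Gaffney, T. J. Jewell, V. Klika, B. J. Walker, Turing instabilities are not enough to ensure pattern formation, Bull. Math. Biol. 86 (2024), 21.
\bibitem{spike} A. Marciniak-Czochra, S. H\"arting, G. Karch, K. Suzuki, Dynamical spike solutions in a nonlocal model of pattern formation, arXiv:1307.6236.
\bibitem{MKS} A. Marciniak-Czochra, G. Karch, K. Suzuki, Instability of Turing patterns in reaction-diffusion-ODE systems, J. Math. Biol. 74 (2017), 583--618.
\bibitem{MM} A. Marciniak-Czochra, A. Mikeli\'c, Shadow limit using renormalization group method and center manifold method, Vietnam J. Math. 45 (2017), 103--125.
\bibitem{Marcon} L. Marcon, X. Diego, J. Sharpe, P. M\"uller, High-throughput mathematical analysis identifies Turing networks for patterning with equally diffusing signals, eLife 5 (2016), e14022.
\bibitem{MS} T. Mizuguchi, M. Sano, Proportion regulation of biological cells in globally coupled nonlinear systems, Phys. Rev. Lett. 75 (1995), 966--969.
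\bibitem{Nishiura} Y. Nishiura, Global structure of bifurcating solutions of some reaction-diffusion systems, SIAM J. Math. Anal. 13 (1982), 555--593.
\bibitem{PP} S. Park, R. L. Pego, Convergence and non-convergence in a nonlocal gradient flow, J. London Math. Soc. 111 (2025).
\bibitem{SW} E. Sander, T. Wanner, Pattern formation in a nonlinear model for animal coats, J. Differential Equations 191 (2003), 143--174.
\bibitem{Smoller} J. Smoller, Shock Waves and Reaction-Diffusion Equations, 2nd ed., Springer, 1994.
\bibitem{Suzuki} M. Suzuki, Scaling theory of transient phenomena near the instability point, J. Stat. Phys. 16 (1977), 11--32.
\bibitem{Turing} A. M. Turing, The chemical basis of morphogenesis, Philos. Trans. Roy. Soc. London B 237 (1952), 37--72.
\bibitem{Weinberger} H. F. Weinberger, A simple system with a continuum of stable inhomogeneous steady states, in: Nonlinear Partial Differential Equations in Applied Science, North-Holland Math. Stud. 81, 1983, 345--359.
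\end{thebibliography}

\end{document}
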